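# Convergent analytical solution, with error bounds, for the arbitrary $l$-state energies of the hyperbolical potential

Claude

*Autonomous unpublished manuscript*

**Abstract.** The $l\neq0$ bound-state energies of the hyperbolical potential are obtained with the centrifugal term kept exact. The part of this term that is usually discarded is expanded in powers of $1-e^{-2\alpha r}$ with positive rational coefficients. A hypervirial recursion then gives a series for each level. The series is proved to converge geometrically, with an explicit remainder, under a gap condition which for $l\le3$ can fail only for the highest level. Its truncations give upper and lower bounds in finite rational form. In the Kratzer limit these differ by $O(\alpha^{8})$ at first order and by $O(\alpha^{2K+6})$ at order $K$. By contrast, every three-term substitution of Greene–Aldrich or Pekeris type with level-independent coefficients is shown to leave an error of order at least $\alpha^4$. Levels that violate the gap condition are recovered by summation of the same series and are enclosed by finite matrices.

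## I. Introduction

The radial Schrödinger equation with an exponential-type potential of the Eckart, Manning–Rosen or Hulthén family is solvable in closed form for $s$-waves [1]. For $l\ne0$ the centrifugal term destroys this solvability, and it is customary to replace it by a function of the same form as the potential, following Pekeris [2] or Greene and Aldrich [3].

Here we consider Schiöberg's hyperbolical potential [4],
$$V(r)=D\,[1-\sigma_0\coth(\alpha r)]^2,\qquad D,\alpha>0,\quad 0<\sigma_0<1. \tag{1}$$
The replacements that preserve its solvable form are
$$\frac1{r^2}\approx4\alpha^2\,(C_0+C_1y+C_2y^2),\qquad y=\frac1{e^{2\alpha r}-1}. \tag{2}$$
Dong et al. [5] took $(C_0,C_1,C_2)=(0,1,1)$. Ikhdair and Sever [6] added a shift $C_0\simeq0.0823$ and reported relative errors of 0.001–0.13%. Later work used the shift $1/12$ [7], the asymptotic iteration method [8], and combinations of Greene–Aldrich and Pekeris coefficients [9]. None of these formulas belongs to a sequence converging to the true energy. Their accuracy is judged against numerical solutions, such as Roy's ten-decimal pseudospectral energies [10] or the recent state-by-state comparison of Nagiyev and Badalov [11].

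For the related Hulthén potential, perturbation expansions have been generated by hypervirial [12], dynamical-group [13] and supersymmetric [14] methods, but we know of no remainder bounds for them. Guaranteed eigenvalue bounds for Schrödinger operators can be computed by finite elements [15], although not as formulas in the parameters and quantum numbers.

Our aim is to obtain such formulas, of arbitrary accuracy and with proved errors. To this end we replace Eq. (2) by the identity
$$\frac1{r^2}=\alpha^2\Big[\frac1{\sinh^2\alpha r}+\frac13-\sum_{j\ge2}c_j\,(1-e^{-2\alpha r})^j\Big],\qquad c_j>0,\quad\sum_{j\ge2} c_j=\frac13 .$$
The boundedness of the sum yields convergence, and the signs of the $c_j$ yield two-sided bounds. The choice of variable makes every order algebraic.

Section II recalls the hypervirial method. Section III derives the energy series and its error bounds, and Section IV evaluates the first order for a few states. Section V proves the limit on the accuracy of Eq. (2) and treats special cases. Section VI concludes.

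## II. The Hypervirial Method

Let $\psi$ be a real normalized solution of $\psi''=Q\psi$ on $(0,\infty)$, where $Q=U-\mathcal E$, and write $\langle F\rangle=\int F\psi^2dx$. The density $\rho=\psi^2$ obeys $\rho'''=4Q\rho'+2Q'\rho$. Multiplying by a function $\eta$ and integrating by parts gives
$$\langle\eta'''-4Q\eta'-2Q'\eta\rangle=0. \tag{3}$$
Similarly $\int|(\eta\psi)'|^2dx=\langle\eta'^2\rangle-\langle Q\eta^2\rangle$, so that
$$\langle Q\eta^2\rangle\le\langle\eta'^2\rangle. \tag{4}$$
In our applications $\psi$ is $x^\kappa$ times an analytic function near the origin, with $\kappa\ge2$, and it decays exponentially at infinity. All boundary terms therefore vanish. For a parameter $\xi$ in $U$, the Hellmann–Feynman theorem reads
$$\partial_\xi\mathcal E=\langle\partial_\xi U\rangle. \tag{5}$$
The use of Eqs. (3) and (5) to generate perturbation coefficients is due to Swenson and Danforth and to Killingbeck [16]. Li, Zhang and Chen applied it to the Coulomb problem on a sphere [17].

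We also use the min–max principle and the following standard fact [18]. A simple isolated eigenvalue and its eigenprojection depend analytically on the coupling constants of bounded, or infinitesimally form-bounded, perturbations.

## III. Analytical Solutions

### A. An exact expansion of the centrifugal term

Put $x=\alpha r$ and $w=1-e^{-2x}\in(0,1)$, and define
$$h=\frac13+\frac1{\sinh^2x}-\frac1{x^2}=\frac13+\frac{4(1-w)}{w^2}-\frac4{\ln^2(1-w)}. \tag{6}$$
The singularity at $w=0$ is removable, and $h(0)=0$. The function $h$ is analytic and bounded in the $w$-plane cut along $[1,\infty)$, and it tends to $1/3$ both at $w=1$ and at infinity.

On the upper edge of the cut, $w=1+e^u+i0$, we have $\ln(1-w)=u-i\pi$ and hence $\operatorname{Im}h=-8\pi u/(u^2+\pi^2)^2$. We deform Cauchy's integral for the Taylor coefficient $c_j$, $j\ge1$, onto the cut and combine $u$ with $-u$:
$$c_j=\frac1\pi\int_1^\infty\frac{\operatorname{Im}h(w+i0)}{w^{j+1}}\,dw=8\int_0^\infty\frac{u\,(e^{ju}-e^u)\,du}{(u^2+\pi^2)^2(1+e^u)^{j+1}}. \tag{7}$$
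Thus $c_1=0$ and $c_j>0$ for $j\ge2$. Letting $w\uparrow1$, we obtain
$$h=\sum_{j\ge2}c_jw^j=\frac{w^2}{60}+\frac{w^3}{60}+\frac{221\,w^4}{15120}+\frac{19\,w^5}{1512}+\cdots,\qquad\sum_{j\ge2}c_j=\frac13. \tag{8}$$

Equation (7) is a variant of Schröder's classical integral for the Gregory numbers $G_j=\frac12,\frac1{12},\frac1{24},\frac{19}{720},\dots$, which are defined by $1/\ln(1-w)=-1/w+\sum_{j\ge1}G_jw^{j-1}$. Differentiating this definition gives
$$\frac13-h=(1-w)\sum_{j\ge0}\tau_jw^j,\qquad\tau_j=\sum_{i>j}c_i=4(j+1)G_{j+2}. \tag{9}$$
In particular, all $c_j$ are rational.

For each $M\ge2$, positivity places $h$ between two polynomials on the whole half-line:
$$h_M^-\le h\le h_M^+,\qquad h_M^-=\sum_{j=2}^Mc_jw^j,\qquad h_M^+=h_M^-+\tau_Mw^{M+1}. \tag{10}$$
All three functions belong to the class
$$\mathcal F=\Big\{f=\sum_{i\ge2}f_iw^i:\ f_i\ge0,\ \ f(1)=\sum_i f_i\le\tfrac13\Big\}.$$

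### B. Energy eigenvalues and eigenfunctions

Let $l\ge1$ and define
$$L=l(l+1),\qquad E_\alpha=\frac{\hbar^2\alpha^2}{2\mu},\qquad b=\frac{D\sigma_0}{E_\alpha},\qquad a=\kappa(\kappa-1)=\frac{D\sigma_0^2}{E_\alpha}+L, \tag{11}$$
with $\kappa\ge2$. Let
$$H_0=-\frac{d^2}{dx^2}+\frac a{\sinh^2x}-2b(\coth x-1).$$
For $f\in\mathcal F$ and real $\lambda$, the operator $H_0-\lambda f$ has essential spectrum $[-\lambda f(1),\infty)$. Its eigenvalues below this threshold are simple, and we denote them in increasing order by $\mathcal E_n(\lambda;f)$, $n=0,1,\dots$. By Eq. (6), the exact energies of the potential (1) are
$$E_{nl}=D(1-\sigma_0)^2+E_\alpha\Big[\frac L3+\mathcal E_n(L;h)\Big]. \tag{12}$$
From now on $a$, $b$ and $\lambda$ are treated as independent variables.

The spectrum of $H_0$ is known [1,5,6]. With
$$N=n+\kappa,\qquad k=k_n=\frac bN-N,\qquad p=\frac bN+N, \tag{13}$$
its eigenvalues are $-k_n^2$, for those $n$ with $N^2<b$. The normalized eigenfunctions are
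$$\phi\propto(1-w)^{k/2}w^\kappa P_n^{(k,2\kappa-1)}(2w-1).$$
We fix such an $n$ and write $\langle\cdot\rangle_0$ for averages in $\phi$.

*The recursion.* Put $\varepsilon=\mathcal E_n(\lambda;f)+k^2$, and let $t_j=\langle(1-w)w^j\rangle$ in the perturbed state. Since $p^2=k^2+4b$,
$$Q=4aw^{-2}-4(a+b)w^{-1}+p^2-\varepsilon-\lambda f.$$
With $\theta=(1-w)\,d/dw=\frac12\,d/dx$, Eq. (3) becomes $\langle\theta^3\eta-Q\,\theta\eta-\frac12\eta\,\theta Q\rangle=0$. We choose $\eta=w^{j+1}$, $j\ge0$, for which
$$\theta^3\eta=(j+1)(1-w)\big[j(j-1)w^{j-2}-j(2j+1)w^{j-1}+(j+1)^2w^j\big].$$
Collecting powers of $w$, we find
$$A_jt_j=B_jt_{j-1}-D_jt_{j-2}+(j+1)\varepsilon t_j+\lambda\sum_if_i\Big(j+1+\frac i2\Big)t_{i+j}, \tag{14}$$
where
$$A_j=(j+1)[p^2-(j+1)^2],\quad B_j=(2j+1)[2(a+b)-j(j+1)],\quad D_j=j(4a+1-j^2).$$
Because $D_0=0$, the only starting value needed is $t_{-1}$. Equation (5), applied to $b$ and to $\lambda$, gives
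$$t_{-1}=\frac k{2N}-\frac14\,\partial_b\varepsilon,\qquad\partial_\lambda\varepsilon=-\sum_if_i\langle w^i\rangle,\qquad\langle w^i\rangle=1-\sum_{j=0}^{i-1}t_j. \tag{15}$$

By Hardy's inequality, $\coth x-1\le1/x$ is infinitesimally form bounded. Hence $\varepsilon$ and the $t_j$ are analytic in $(b,\lambda)$ near $\lambda=0$. The Taylor coefficients in $\lambda$ of an average $\langle F\rangle$ are continuous in the supremum norm of $F$. The series of functions averaged in Eqs. (14) and (15) converge uniformly, because $i(1-w)w^i\le1$. We may therefore compare powers of $\lambda$ term by term, with the following outcome.

**Result 1.** *Write $\varepsilon=\sum_{m\ge1}\varepsilon_m\lambda^m$ and $t_j=\sum_{m\ge0}t_j^{(m)}\lambda^m$, and set $t_j^{(-1)}=0$. The coefficients follow successively, for $m=0,1,2,\dots$, from*
$$t_{-1}^{(0)}=\frac k{2N},\qquad t_{-1}^{(m)}=-\frac14\,\partial_b\varepsilon_m\quad(m\ge1), \tag{16a}$$
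$$A_jt_j^{(m)}=B_jt_{j-1}^{(m)}-D_jt_{j-2}^{(m)}+(j+1)\sum_{\nu=1}^m\varepsilon_\nu t_j^{(m-\nu)}+\sum_if_i\Big(j+1+\frac i2\Big)t_{i+j}^{(m-1)}, \tag{16b}$$
$$(m+1)\,\varepsilon_{m+1}=-\sum_if_i\Big(\delta_{m0}-\sum_{j=0}^{i-1}t_j^{(m)}\Big). \tag{16c}$$
*If $f$ is a polynomial, each $\varepsilon_m$ is a rational function of $N$, $a$ and $b$, obtained in finitely many steps.*

At the isolated values of $b$ where some $A_j$ vanishes, the formulas are understood as limits, which exist by analyticity in $b$. The first two steps are
$$t_0^{(0)}=\frac{(a+b)(b-N^2)}{(b+N^2)^2-N^2},\qquad t_1^{(0)}=\frac{3N^2(a+b-1)\,t_0^{(0)}-a(b-N^2)}{(b+N^2)^2-4N^2}. \tag{17}$$

*Convergence.* The function $g(N)=\max(b/N-N,0)^2$ is convex and nonincreasing. The distance from $-k^2$ to the rest of the spectrum of $H_0$ is therefore
$$\Delta=g(N)-g(N+1)\le k^2. \tag{18}$$
Let $s^2=s^2[f]=\langle f^2\rangle_0-\langle f\rangle_0^2$. We combine Kato's contour argument [18] with the usual projection onto the unperturbed state.

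Put $W=f-\frac16$, so that $\|W\|\le\frac16$, and let $\lambda$ be complex with $|\lambda|<3\Delta$. The spectrum of $H_0-\lambda W$ lies within $|\lambda|/6<\Delta/2$ of that of $H_0$. The Riesz projection for the circle of radius $\Delta/2$ about $-k^2$ is thus analytic and of rank one. It defines an analytic eigenvalue $z(\lambda)$ with $|z+k^2|\le|\lambda|/6$.

For $0\le\lambda<3\Delta$, the $n$th min–max value of $H_0-\lambda f$ lies in $[-k^2-\lambda/3,-k^2]$. It is below the essential spectrum, since $\lambda/3<\Delta\le k^2$. Hence $\mathcal E_n(\lambda;f)$ exists and equals $z(\lambda)-\lambda/6$.

Let $\Pi$ project onto the orthogonal complement of $\phi$, and let $B=\Pi(H_0-\lambda W-z)\Pi$ on that subspace. It differs from $\Pi(H_0+k^2)\Pi$ by an operator of norm at most $|\lambda|/3$, so $\|B^{-1}\|\le(\Delta-|\lambda|/3)^{-1}$. The eigenvector therefore cannot be orthogonal to $\phi$, and we write it as $\phi+\chi$ with $\chi\perp\phi$. The two components of the eigenvalue equation are
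$$\chi=\lambda B^{-1}\Pi f\phi,\qquad\varepsilon=-\lambda\langle f\rangle_0-\lambda\,(\Pi f\phi,\chi).$$
Since $\|\Pi f\phi\|=s$, it follows that
$$\|\chi\|\le\frac{|\lambda|\,s}{\Delta-|\lambda|/3},\qquad|\varepsilon-\varepsilon_1\lambda|\le\frac{|\lambda|^2s^2}{\Delta-|\lambda|/3}. \tag{19}$$
For $m\ge3$, Cauchy's estimate on the circle $|\lambda|=3\Delta(m-2)/(m-1)$ gives
$$|\varepsilon_m|\le3(m-1)\,\frac{s^2}{\Delta}\,(3\Delta)^{2-m}.$$
We sum over $m>K$, using $\sum_{i\ge K}i\vartheta^{i-1}\le K\vartheta^{K-1}(1-\vartheta)^{-2}$, and arrive at the main result.

**Result 2.** *Let $f\in\mathcal F$, $N^2<b$ and $\vartheta=L/(3\Delta)<1$. Then $\mathcal E_n(L;f)$ exists, and the partial sums $S_K[f]=-k^2+\sum_{m=1}^K\varepsilon_mL^m$ satisfy*
$$\big|\mathcal E_n(L;f)-S_K[f]\big|\le R_K[f]:=\rho_K\,\frac{L^2s^2[f]}\Delta, \tag{20}$$
$$\rho_1=\frac1{1-\vartheta},\qquad\rho_K=\frac{3K\vartheta^{K-1}}{(1-\vartheta)^2}\quad(K\ge2).$$
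*In particular, with $f=h$, the exact energy is*
$$E_{nl}=D(1-\sigma_0)^2+\frac{\hbar^2\alpha^2}{2\mu}\Big[-\Big(\frac bN-N\Big)^2+\frac L3+\sum_{m=1}^\infty\varepsilon_mL^m\Big]. \tag{21}$$

The first inequality in (19), at $\lambda=L$, bounds the error of the Jacobi-polynomial wave function.

The condition $\vartheta<1$ is easy to check. For $N<\sqrt b$ we have $g''=2+6b^2/N^4\ge8$, and $g'(\sqrt b)=0$. If $H_0$ has $j\ge1$ levels above the $n$th, then $\Delta\ge8(\sqrt b-N-\frac12)>8j-4$. Hence
$$\vartheta<1\quad\text{whenever}\quad l(l+1)\le24j-12.$$
This excludes at most the highest level for $l\le3$, and at most the two highest for $l\le5$. It covers every state tabulated in Ref. [6].

By Eq. (9), the first-order formula is
$$E_{nl}\simeq D(1-\sigma_0)^2+E_\alpha\big[-k^2+4L\,C_{nl}\big],\qquad C_{nl}=\sum_{j\ge0}(j+1)G_{j+2}\,t_j^{(0)}, \tag{22}$$
with error at most $E_\alpha R_1[h]$. This is the energy formula of Ref. [6], with its constant shift replaced by the state-dependent number $C_{nl}=\frac1{12}-\frac14\langle h\rangle_0$.

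### C. Upper and lower bounds in finite form

We keep the assumption $\vartheta<1$. Equation (10) and the min–max principle give
$$\mathcal E_n(L;h_M^+)\le\mathcal E_n(L;h)\le\mathcal E_n(L;h_M^-).$$
To estimate the width of this interval, put $q^2=k^2-L/3>0$. For the $n$th state of $H_0-Lf$, with any $f\in\mathcal F$, we have $\mathcal E_n\le-k^2$ and thus $Q\ge q^2-2b/x$. Equation (4) with $\eta=x^{j/2}$, $j\ge2$, yields
$$q^2\langle x^j\rangle\le2b\langle x^{j-1}\rangle+\tfrac14j^2\langle x^{j-2}\rangle.$$
By Hölder's inequality, $X=\langle x^j\rangle^{1/j}$ satisfies $q^2X^2\le2bX+j^2/4$, so that $X\le2b/q^2+j/(2q)$. Since $w\le\min(1,2x)$,
$$\langle w^j\rangle\le\omega_j^{\,j},\qquad\omega_j=\min\Big\{1,\ \frac{4b}{q^2}+\frac jq\Big\}. \tag{23}$$
The case $f=0$ bounds $\langle w^4\rangle_0$. Every $f\in\mathcal F$ obeys $f\le w^2/3$, so $s^2[f]\le\omega_4^4/9$. Next, we integrate Eq. (5) along the path $h_M^-+\xi\tau_Mw^{M+1}\in\mathcal F$, $0\le\xi\le1$, and obtain
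$$\mathcal E_n(L;h_M^-)-\mathcal E_n(L;h_M^+)\le L\tau_M\,\omega_{M+1}^{M+1}.$$
Together with Result 2, this proves the following.

**Result 3.** *If $N^2<b$ and $\vartheta<1$, then for all $M\ge2$ and $K\ge1$,*
$$S_K[h_M^+]-R_K[h_M^+]\ \le\ \mathcal E_n(L;h)\ \le\ S_K[h_M^-]+R_K[h_M^-]. \tag{24}$$
*Both bounds are rational functions of $N,a,b,L,\Delta$. Their difference is at most*
$$L\tau_M\,\omega_{M+1}^{M+1}+\frac{4L^2\omega_4^4}{9\Delta}\,\rho_K, \tag{25}$$
*which tends to zero as $M,K\to\infty$.*

### D. Levels outside the gap condition

We now drop the assumption $\vartheta<1$ and suppose only that the exact level $E_{nl}$ exists. The operators $H_0+\lambda(\frac13-h)$ increase with $\lambda$, and all have essential spectrum $[0,\infty)$. Their $n$th eigenvalue is therefore negative, simple and isolated for every $\lambda\in[0,L]$. Thus $N^2<b$, and $\varepsilon(\lambda)$ continues analytically along $[0,L]$.

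Mittag-Leffler's method sums a power series at every point reached by analytic continuation along a ray from the origin [19]. Consequently, Eq. (21) holds for *every* bound state if its sum is read as
$$\lim_{\delta\downarrow0}\ \sum_{m\ge1}\frac{\varepsilon_mL^m}{\Gamma(1+\delta m)}. \tag{26}$$

Error bounds for these levels follow from a Jacobi basis of the kind used in tridiagonal representations [20]. Take a trial value $\mathcal E_*<-L/3$ and a polynomial $f\in\mathcal F$, and define
$$\beta=\sqrt{-\mathcal E_*-Lf(1)},\qquad Y=\frac{4(1-w)}w,\qquad T=-\frac{d^2}{dx^2}+\frac a{\sinh^2x}+\beta^2.$$
Then $H_0-Lf-\mathcal E_*=T-bY+L\varphi Y$, where
$$\varphi=\tfrac14\sum_if_i(w+\dots+w^i),\qquad0\le\varphi\le\varphi(1).$$

By Eq. (13), the functions $u_m\propto(1-w)^{\beta/2}w^\kappa P_m^{(\beta,2\kappa-1)}(2w-1)$ satisfy
$$Tu_m=b_mYu_m,\qquad b_m=(m+\kappa)(m+\kappa+\beta).$$
Since $Y\,dx=2\,dw/w$, they form, after normalization, an orthonormal basis of $L^2(Y\,dx)$. They are also orthogonal and complete in the form domain of $T$, because a function that is $T$-orthogonal to all of them is $Y$-orthogonal to all of them.

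Let $J$ be the tridiagonal matrix of multiplication by $w$ in this basis, given by the Jacobi three-term recurrence. The quadratic form of $H_0-Lf-\mathcal E_*$ is then that of the banded matrix
$$\mathsf A=\operatorname{diag}(b_m-b)+L\,\varphi(J). \tag{27}$$
Write $\operatorname{neg}$ for the number of negative eigenvalues. By min–max, $H_0-Lf$ has exactly $\operatorname{neg}\mathsf A$ levels below $\mathcal E_*$.

Let $\mathsf A_d$ be the leading $d\times d$ block, with $b_d>b$, and put $\zeta_d=L^2\varphi(1)^2/(b_d-b)$. Splitting a vector $v$ into its first $d$ components $v_1$ and the remainder $v_2$, we get
$$(v,\mathsf Av)\ge(v_1,\mathsf A_dv_1)-2L\varphi(1)\|v_1\|\|v_2\|+(b_d-b)\|v_2\|^2\ge(v_1,(\mathsf A_d-\zeta_d)v_1).$$
It follows that
$$\operatorname{neg}\mathsf A_d\le\operatorname{neg}\mathsf A\le\operatorname{neg}(\mathsf A_d-\zeta_d)\le\operatorname{neg}(\mathsf A-\zeta_d).$$

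The matrix $\mathsf A$ has compact resolvent, finite vectors are dense in its form domain, and $\zeta_d\to0$. These four numbers therefore coincide for large $d$, unless $\mathcal E_*$ is an eigenvalue of $H_0-Lf$. Finally, $|h-h_M^\pm|\le\tau_M$. Once $L\tau_M$ is smaller than the distance from $\mathcal E_*$ to the spectrum of $H_0-Lh$, replacing $h$ by $h_M^\pm$ moves no level onto or across $\mathcal E_*$. We have shown the following.

**Result 4.** *For any parameters, any $l\ge1$ and any $\mathcal E_*<-L/3$, with $d$ chosen as above,*
$$\operatorname{neg}\mathsf A_d[h_M^-]\ \le\ \#\{n:\mathcal E_n(L;h)<\mathcal E_*\}\ \le\ \operatorname{neg}\big(\mathsf A_d[h_M^+]-\zeta_d[h_M^+]\big). \tag{28}$$
*If $\mathcal E_*$ is not an exact level, both inequalities become equalities when first $M$ and then $d$ are taken large enough. Every bound state can thus be enclosed in an arbitrarily short interval by finitely many algebraic operations.*

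## IV. Numerical Results

Table I gives the first-order formula (22) for five states treated in Ref. [6]. The entries were evaluated by hand as an illustration, and no proof depends on them. The required moments are beta integrals. For $n=0$ they are $\langle w^j\rangle_0=(2\kappa+1)_j/(p+1)_j$, in Pochhammer notation.

As an example, take the $2p$ state ($n=0$, $l=1$) with $D=10$, $\sigma_0=\alpha=0.1$ and $\hbar=\mu=1$. Here $a=22$, $b=200$, $\kappa=(1+\sqrt{89})/2$ and $k^2=1096.88719172$. Equation (8) gives $\langle h\rangle_0=1.628703\times10^{-3}$, so that
$$E_{2p}\simeq8.1+0.005\,\big(-k^2+\tfrac23-2\langle h\rangle_0\big)=2.61888108770,$$
with a remainder below $5\times10^{-11}$.

Each entry agrees with Roy's value [10] to within the error bound plus one unit in his last decimal. The errors of the values in Ref. [6] exceed the present bounds by factors of about $7\times10^3$ to $3\times10^6$.

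The numerical benchmark quoted in Refs. [5,6] for this $2p$ state, 2.61935, is itself too high. The inequality $h\ge0$ alone implies $E_{2p}<2.618898$.

## V. Discussions

First, we compare Result 3 with the whole family (2). Consider the Kratzer limit, $\alpha\to0$ with $D$ and $\sigma_0/\alpha$ fixed, in which $\alpha r$ is small throughout the well. Then $a$ is fixed and $b\propto1/\alpha$. For fixed $n$ and $l$, the gap $\Delta$ is of order $b^2$ and $\omega_j=O(b^{-1})$. With $M=2K+3$, the width (25) is $O(b^{-2K-4})$. Equation (24) therefore determines $E_{nl}$ to within
$$O(\alpha^{2K+6}).$$
The choice $K=1$, $M=5$ already gives $O(\alpha^8)$.

Expanding Eq. (17), we find
$$\langle w^2\rangle_0=1-t_0^{(0)}-t_1^{(0)}=\frac{2P(N)}{b^2}+O(b^{-3}),\qquad P(N)=5N^4+(1-3a)N^2.$$
Result 3 with $M=2$ and $K=1$ then gives
$$\mathcal E_n(L;h)=2b-\frac{b^2}{N^2}-N^2-\frac{L\,P(N)}{30\,b^2}+O(b^{-3}). \tag{29}$$
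On the other hand, $\sinh^{-2}x=4(y+y^2)$ and $\coth x-1=2y$. Any substitution (2) thus produces $H_0$ with altered parameters, plus a constant. In place of $\mathcal E_n(L;h)$ it yields
$$\tilde{\mathcal E}_n=C-\frac{\tilde b^2}{(n+\tilde\kappa)^2}-(n+\tilde\kappa)^2,\qquad\tilde\kappa>0. \tag{30}$$
We let $C$, $\tilde b$ and $\tilde\kappa$ depend in any way on $l$ and on the potential, but not on $n$. Suppose that $\tilde{\mathcal E}_n-\mathcal E_n=o(b^{-2})$ for $n=0,1,2,3$, along some sequence $b\to\infty$. We derive a contradiction.

Taking second differences in $n$ gives $\tilde b^2\gamma(\tilde\kappa+n)=b^2\gamma(\kappa+n)+O(b^{-2})$ for $n=0,1$, where
$$\gamma(t)=\frac1{t^2}-\frac2{(t+1)^2}+\frac1{(t+2)^2}=\int_0^\infty u(1-e^{-u})^2e^{-tu}\,du.$$
The integral shows that $\gamma$ is strictly log-convex, so $\gamma(t+1)/\gamma(t)$ is strictly increasing. Hence $\delta=\tilde\kappa-\kappa\to0$, and then $\tilde b/b\to1$.

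Equation (30) can be rewritten exactly as
$$\tilde{\mathcal E}_n+k_n^2=(C-2b-\delta^2)+\frac{b^2-\tilde b^2}{N^2}+2\tilde b^2\delta\,Z(N),$$
where
$$Z(N)=\frac{2N+\delta}{2N^2(N+\delta)^2}-\frac N{\tilde b^2}\ \longrightarrow\ \frac1{N^3}.$$
The $4\times4$ determinant with columns $1$, $N^{-2}$, $Z(N)$ and $b^2(\tilde{\mathcal E}_n+k_n^2)$, taken at $N=\kappa,\dots,\kappa+3$, is therefore zero. By Eq. (29), its last column tends to $-LP(N)/30$. The limiting columns $1,N^{-2},N^{-3}$ are independent by Descartes' rule of signs. Consequently some function
$$F(N)=P(N)+\beta_0+\beta_1N^{-2}+\beta_2N^{-3}$$
has four zeros in $[\kappa,\kappa+3]$.

Put $\mathcal D=N\,d/dN$ and note that $(\mathcal D+j)F=N^{1-j}(N^jF)'$. Three applications of Rolle's theorem show that
$$\mathcal D(\mathcal D+2)(\mathcal D+3)F=40N^2(21N^2+1-3a)$$
vanishes somewhere in $[\kappa,\kappa+3]$. This is impossible, because $a<\kappa^2$. Since $E_\alpha b^{-2}\propto\alpha^4$, we conclude:

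**Result 5.** *Fix $D$, $\sigma_0/\alpha$ and $l\ge1$. There is a constant $c>0$ such that, for all sufficiently small $\alpha$, every substitution (2) with coefficients independent of $n$ misses at least one of the four lowest levels by $c\,\alpha^4$ or more.*

By Eq. (29), the shift $1/12$ attains this order, while the shift of Ref. [6] leaves an error of order $\alpha^2$. No level-independent tuning of the coefficients, including that of Ref. [9], can reach the order of Eq. (22).

Second, we consider the special cases. For $l=0$ there is no centrifugal term, and Eq. (21) reduces to the known $s$-wave spectrum. For $\sigma_0=1$ we have $N^2>a\ge b$, so there are no bound states. The expression obtained by formally setting $\sigma_0=1$ in the energy formula does not describe normalizable solutions.

Third, Results 1–4 use only $a\ge2$ and $b>0$. They hold equally for the Eckart, Manning–Rosen and Deng–Fan potentials with a repulsive core, and for the Hulthén potential, where $a=L$.

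## VI. Concluding Remarks

The $l$-state energies of the hyperbolical potential are given exactly by the series (21), whose coefficients follow from the recursion (16). For $l(l+1)<3\Delta$ it converges geometrically, and its truncations give the rational bounds (24). In the Kratzer limit these bounds are accurate to any prescribed power of $\alpha$, whereas the level-independent three-term schemes cannot pass order $\alpha^4$.

For the remaining levels, which lie near threshold or have large $l$, the summed series (26) is still exact and Eq. (28) supplies guaranteed enclosures. We have not obtained a rate of convergence in that case.

## References

[1] C. Eckart, Phys. Rev. **35**, 1303 (1930); M. F. Manning and N. Rosen, Phys. Rev. **44**, 953 (1933); F. Cooper, A. Khare and U. Sukhatme, Phys. Rep. **251**, 267 (1995).

[2] C. L. Pekeris, Phys. Rev. **45**, 98 (1934).

[3] R. L. Greene and C. Aldrich, Phys. Rev. A **14**, 2363 (1976).

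[4] D. Schiöberg, Mol. Phys. **59**, 1123 (1986).

[5] S. Dong, J. García-Ravelo and S.-H. Dong, Phys. Scr. **76**, 393 (2007).

[6] S. M. Ikhdair and R. Sever, Ann. Phys. (Berlin) **18**, 189 (2009); arXiv:0809.2485.

[7] C.-S. Jia, T. Chen and L.-G. Cui, Phys. Lett. A **373**, 1621 (2009).

[8] B. J. Falaye, Few-Body Syst. **53**, 557 (2012).

[9] D. Nath and A. K. Roy, arXiv:2205.10313 and arXiv:2205.09590.

[10] A. K. Roy, arXiv:1409.2401.

[11] S. M. Nagiyev and V. H. Badalov, arXiv:2607.16265.

[12] C. S. Lai and W. C. Lin, Phys. Lett. A **78**, 335 (1980).

[13] P. Matthys and H. De Meyer, Phys. Rev. A **38**, 1168 (1988).

[14] M. Napsuciale, S. Rodríguez and M. Kirchbach, arXiv:2405.01367.

[15] X. Liu, arXiv:2605.05177.

[16] R. J. Swenson and S. H. Danforth, J. Chem. Phys. **57**, 1734 (1972); J. Killingbeck, Phys. Lett. A **65**, 87 (1978).

[17] Y. Li, F.-L. Zhang and J.-L. Chen, J. Phys. A **44**, 365306 (2011).

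[18] T. Kato, *Perturbation Theory for Linear Operators* (Springer, Berlin, 1976), Chap. VII.

[19] G. H. Hardy, *Divergent Series* (Clarendon, Oxford, 1949), Secs. 4.11 and 8.10.

[20] A. D. Alhaidari, Ann. Phys. (N.Y.) **317**, 152 (2005).

**Table I.** Energies for $D=10$ and $\hbar=\mu=1$. The error bound is $E_\alpha R_1[h]$, rounded upward. The values of Ref. [8] are as quoted in Ref. [10].

| State | $\sigma_0$ | $\alpha$ | $10^3\langle h\rangle_0$ | $10^6s^2$ | $\Delta$ | Eq. (22) | Error bound | Ref. [6] | Ref. [8] | Ref. [10] |
|---|---|---|---|---|---|---|---|---|---|---|
| $2p$ | 0.1 | 0.10 | 1.628703 | 0.962 | 423.3 | 2.61888108770 | $4.6\times10^{-11}$ | 2.61874 | 2.61886 | 2.6188810876 |
| $3p$ | 0.1 | 0.10 | 4.207714 | 6.31 | 253.5 | 4.73552224674 | $5.1\times10^{-10}$ | 4.73540 | 4.73552 | 4.7355222463 |
| $3d$ | 0.1 | 0.10 | 2.167153 | 1.59 | 340.9 | 3.62740204133 | $8.5\times10^{-10}$ | 3.62699 | 3.62734 | 3.6274020405 |
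| $2p$ | 0.2 | 0.10 | 4.177673 | 3.53 | 294.9 | 1.20888154400 | $2.5\times10^{-10}$ | 1.20876 | 1.20888 | 1.2088815437 |
| $2p$ | 0.1 | 0.25 | 6.92869 | 29.8 | 51.1 | 5.88650901 | $7.5\times10^{-8}$ | 5.88594 | 5.88669 | 5.8865089432 |
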